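\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\mwr}{\mathbin{\wr_\chi}}
\def\gS{\mathbb{S}} \def\gC{\mathbb{C}} \def\gA{\mathbb{A}}
\def\ZZ{\mathbb{Z}} \def\RR{\mathbb{R}} \def\FF{\mathbb{F}}
\def\calA{{\mathcal A}} \def\calC{{\mathcal C}} \def\calD{{\mathcal D}}
\def\calF{{\mathcal F}} \def\calK{{\mathcal K}} \def\calN{{\mathcal N}}
\def\calO{{\mathcal O}} \def\calP{{\mathcal P}} \def\calR{{\mathcal R}}
\def\calS{{\mathcal S}} \def\calT{{\mathcal T}} \def\calU{{\mathcal U}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\eg{eg}

\title{Jordan-like characterization of automorphism groups\\ of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

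\begin{document}
\maketitle

\begin{abstract}
We characterize the automorphism groups of the graphs embeddable in any fixed closed surface, orientable or not. They are exactly the groups produced by finitely many operations of wreath product type from eight explicit, recursively defined classes that do not depend on the surface. This extends the characterization of Klav\'{\i}k, Nedela and Zeman from the sphere to all surfaces, and corrects it for the sphere. We also obtain a Hurwitz-type theorem: a 5-connected graph of Euler genus $g\ge3$ has a number of automorphisms bounded in terms of $g$.
\heading{Keywords:} automorphism group, surface, Euler genus, wreath product.
\heading{MSC2020 classification:} primary 05C10, secondary 05C25, 20B25.
\end{abstract}

\section{Introduction}

By Frucht's theorem~\cite{frucht}, no finite group is missing among the automorphism groups of graphs. For a restricted class of graphs one may hope to say exactly which groups remain. The model is Jordan's theorem~\cite{jordan}: the groups of trees are generated from the trivial group by direct products and wreath products with symmetric groups. For a closed surface $\Sigma$, write $\Aut(\Sigma)$ for the class of abstract automorphism groups of finite simple graphs embeddable in $\Sigma$. We study the following question.
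\begin{quote}
\emph{Does $\Aut(\Sigma)$ have an exact description of Jordan's kind for every surface $\Sigma$?}
\end{quote}

\heading{Earlier work.}
Babai~\cite{babai75} described the groups of planar graphs, and Klav\'{\i}k, Nedela and Zeman~\cite{knz} gave a recursive description by inhomogeneous wreath products. The latter needs a correction, because reversing a subgraph attached at two vertices may act nontrivially on the symmetries of that subgraph. Appendix~\ref{app} exhibits a planar graph whose group is missed.

For other surfaces, the strongest general result we know is due to Grohe, Schweitzer and Wiebking~\cite{gsw}. It holds in every proper minor-closed class, and says that the groups arise by repeated extensions from abelian groups, symmetric groups and groups of bounded order. It does not determine which extensions occur. Babai~\cite{babai91} and Thomassen~\cite{thomassen} treated vertex-transitive graphs. Mohar and Robertson~\cite{mr} bounded the number of polyhedral embeddings in a surface. Fijav\v{z} and Mohar~\cite{fm} showed that fixing boundedly many vertices destroys all symmetries of a 5-connected or polyhedrally embedded graph on a given surface.

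\heading{The characterization.}
In Section~\ref{sec:groups} we define the \emph{marked wreath product} $(H_1,\dots,H_m)\mwr Q$. Its factors carry actions on at most four terminals, which have to agree with the action of $Q$. We also define a class $\calS$, which turns out to consist of the groups of planar graphs, and seven classes of factors, called \emph{sorts}. All are built recursively from symmetric groups and from finite isometry groups of the sphere, projective plane, torus and Klein bottle. A \emph{template} specifies one finite group $Q$, its actions, and the sort of each factor together with the group it induces on its terminals.

\begin{theorem}\label{thm:main}
For every closed surface $\Sigma$ there is a finite set of templates such that $\Aut(\Sigma)$ consists exactly of the groups
$$H_0\times\bigl((H_1,\dots,H_m)\mwr Q\bigr),\qquad H_0\in\calS,$$
in which the marked wreath product follows one of these templates. For the sphere, $\Aut(\Sigma)=\calS$.
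\end{theorem}

We prove that the set of templates is finite, but we do not list it for any surface other than the sphere. Two consequences can be stated without it.

\begin{corollary}\label{cor:jordan}
If $X$ has Euler genus at most $g$, then $\Aut(X)$ has a normal subgroup, of index bounded in terms of $g$, that is a direct product of the group of a planar graph and at most $g$ groups of graphs of Euler genus at most two.
\end{corollary}

\begin{corollary}\label{cor:hurwitz}
The number of automorphisms of a $5$-connected graph of Euler genus $g\ge3$ is bounded in terms of $g$. This fails for $4$-connected graphs.
\end{corollary}

The proof has three ingredients. The first is the reduction along $1$-cuts and $2$-cuts, as in~\cite{babai75,knz}. The second deals with long tubes of circumference two, which can give a $3$-connected graph exponentially many automorphisms. We cut them out invariantly. Canonical cylinders of this kind were used by Kawarabayashi~\cite{kawarabayashi} for isomorphism testing; we do not rely on his results. The third replaces Whitney's uniqueness theorem. Without long tubes, any two suitably chosen embeddings share all but boundedly many faces, and a majority vote over the automorphism group produces an invariant surface. The principle that an almost invariant set is close to an invariant one comes from group theory~\cite{bl,bpp}.

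\section{Graphs}

Graphs may have parallel edges, but $3$-connected graphs are simple. Throughout, $g\ge2$ is an upper bound on the Euler genus $\eg$. A quantity is \emph{bounded} if it is at most a function of $g$ and the other numerical parameters of the statement at hand. It is \emph{large} if it exceeds a suitable such function.

\heading{Pieces.}
A \emph{piece} is a subgraph $W$ with a set of \emph{terminals} containing every vertex of $W$ that is incident with an edge outside $W$. Deleting the terminals leaves its \emph{interior}. A \emph{network} is a connected piece with two terminals that is planar even after a new edge is added between them. A family of pieces is \emph{small} if it has boundedly many members, each with boundedly many terminals. Partitions into pieces are partitions of the edge set. Grouping edges by the members that contain them turns a small invariant family into a small invariant partition of its union.

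\heading{Tutte trees.}
A $2$-connected graph has a unique \emph{Tutte tree}~\cite{tutte}, also when it is infinite and locally finite~\cite{dss}. The \emph{nodes} are polygons, bonds and $3$-connected graphs; the last are called \emph{rigid}. Adjacent nodes share a \emph{virtual} edge, and the other edges are \emph{real}. No two polygons and no two bonds are adjacent. A block with one or two edges counts as a node. The interior of a leaf consists of its vertices off the virtual edge. The subgraphs represented by the edges of a polygon are its \emph{segments}; each is an edge or is $2$-connected.

\heading{Surfaces.}
When we speak of faces, embeddings are cellular. A connected subgraph inherits an embedding by restriction of the rotation system and signature. We use the following facts, for which~\cite{mt} is a general reference.

\begin{itemize}
\item[(F1)] If $X_1,X_2$ share at most one vertex, then $X_1\cup X_2$ embeds in $\Sigma$ if and only if $\Sigma=\Sigma_1\#\Sigma_2$ with $X_i$ embeddable in $\Sigma_i$~\cite{bhky,sb}. In particular, $\eg$ is additive over blocks. The Euler genera inherited by disjoint subgraphs add up to at most that of the embedding.
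\item[(F2)] $\eg(K_{3,t})\ge(t-2)/2$.
\item[(F3)] If $X=X_1\cup X_2$, where the $X_i$ are connected and share just the vertices $x,y$, then $\eg(X+xy)=\eg(X_1+xy)+\eg(X_2+xy)$, and $\eg(X)$ is the minimum of this number and $\eg(X_1)+\eg(X_2)+2$ (Richter~\cite{richter}; see also~\cite{ms}).
\item[(F4)] Consider disjoint noncontractible simple closed curves, or simple arcs or noncontractible loops that meet only in their common ends. They fall into boundedly many homotopy classes. The members of a class are \emph{parallel}: they lie in order in an annulus, respectively an open disc, bounded by two extreme members.
\item[(F5)] A graph embedded in the projective plane with a noncontractible triangle embeds in the torus~\cite{fhrr}.
\item[(F6)] A finite group acting faithfully on a surface $S$ preserves a metric of constant curvature. If it preserves a set of $k>\chi(S)$ points, its order is at most $84(k-\chi(S))$; see~\cite[\S2]{scott}.
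\end{itemize}
By Whitney's theorem, a planar rigid node has a unique plane embedding, so its automorphism group acts on the sphere. The same action exists for polygons and for bonds with at most three edges.

Two facial cycles \emph{meet properly} if their intersection is empty, a vertex or an edge. An embedding is \emph{polyhedral} if all faces are cycles and meet properly; its graph is then $3$-connected. The \emph{radial graph} joins the centre of each face to all its corners. A \emph{short noose} is a cycle of length $2$ or $4$ in the radial graph. A closed curve that meets the graph in at most two vertices, and uses only facial cycles that meet properly, is contractible.

\begin{lemma}\label{lem:basic}
Let a $3$-connected nonplanar graph $Y$ be embedded with Euler genus at most $g$.
\begin{itemize}
\item[(a)] A disc whose boundary curve meets $Y$ at most twice, and only in vertices, contains no vertex and at most one edge.
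\item[(b)] A face that is not a cycle carries a noncontractible short noose. If two facial cycles do not meet properly, they share vertices $x,y$ but no edge $xy$, and the short noose through them and $x,y$ is noncontractible.
\item[(c)] Boundedly many faces have two corners in a given bounded set of vertices. A bounded set of faces has boundedly many corners at the vertices where it has at least two.
\end{itemize}
\end{lemma}

\begin{proof}
If the disc contained a vertex, no vertex would lie outside its closure, and $Y$ would be planar. This gives (a), and (b) follows. By (a), no two radial edges are parallel, and no three internally disjoint radial paths or loops of length two are parallel. Now (F4) gives (c).
\end{proof}

\section{Elements of group theory}\label{sec:groups}

\subsection{Marked wreath products}

A \emph{marked group} of arity $k$ is a finite group $H$ with a homomorphism $\rho\colon H\to\gS_k$. For $k=2$ we call it \emph{signed}. A group with trivial marking is also regarded as a signed group with trivial sign.

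Let $Q$ be a finite group with subgroups $Q_i$ and homomorphisms $\chi_i\colon Q_i\to\gS_{k_i}$, for $1\le i\le m$. Let $H_i$ be marked groups with $\rho(H_i)\supseteq\chi_i(Q_i)$. Choose a representative $t_\omega$ of each $\omega\in\Omega_i=Q/Q_i$. The inhomogeneous wreath product of~\cite{knz} consists of the tuples $(q,(h_\omega))$, with $h_\omega\in H_i$ for $\omega\in\Omega_i$, multiplied by
$$(q,(h_\omega))(q',(h'_\omega))=(qq',(h_{q'\omega}h'_\omega)).$$
The \emph{marked wreath product} $(H_1,\dots,H_m)\mwr Q$ is the subgroup defined by
$$\rho(h_\omega)=\chi_i(t_{q\omega}^{-1}qt_\omega)\qquad(\omega\in\Omega_i).$$
Other representatives give a conjugate subgroup. The product maps onto $Q$ with kernel $\prod_i(\ker\rho|_{H_i})^{\Omega_i}$. Two factors $H,H'$ with the same $(Q_i,\chi_i)$ can be \emph{merged} into their fibre product $\{(h,h'):\rho(h)=\rho(h')\}$ without changing the result.

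\heading{Frames.}
A \emph{frame} $F$ has finitely many vertices and coloured \emph{slots}. Each colour carries a marked group, and each slot $e$ has a tuple $(x_{e,1},\dots,x_{e,k})$ of distinct vertices, where $k$ is the arity of its group $H_e$. An isomorphism consists of a colour-preserving bijection $\pi$ on vertices and slots, together with elements $h_e\in H_e$ such that $\pi(x_{e,j})=x_{\pi e,\rho(h_e)j}$. The automorphisms form a group $\Gamma(F)$, and their permutations $\pi$ form the \emph{top group} $Q(F)$. Directly from the definitions,
\begin{equation}\label{eq:frame}
\Gamma(F)\cong(H_1,\dots,H_m)\mwr Q(F).
\end{equation}
There is one factor for each orbit of slots, $Q_i$ is the stabilizer of a slot, and $\chi_i$ is its action on the tuple.

\begin{lemma}\label{lem:subst}
Consider a $Q(F)$-invariant family of subframes $W$ with terminals, such that no two share a slot and nonterminal vertices of $W$ occur only in $W$. Replace each $W$ by one slot on its terminals. Colour this slot by the isomorphism type of $W$, and let it carry the group $\Gamma(W)$ of automorphisms preserving the set of terminals, marked by its action on them. Then $\Gamma(F)$ does not change.
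\end{lemma}

\begin{proof}
Identify each $W$ with a fixed representative of its type. An automorphism of $F$ then amounts to its part outside the family, a permutation of the family, and an automorphism of the representative for each member, all agreeing on terminals.
\end{proof}

The same proof applies when the terminals carry labels respected by $Q(F)$, which isomorphisms are then required to preserve.

\subsection{The classes of groups}

Let $Q$ act faithfully on a surface $S$. Take a finite invariant family of disjoint points and closed arcs, called \emph{sites}; all actions and arcs are piecewise linear. For each orbit of sites let $Q_i$ be a stabilizer and $\chi_i$ its action on the ends of the site, a point being its own single end. We call the resulting marked wreath products \emph{$S$-products}. An invariant set of sites may be designated as \emph{ports}; the action of $Q$ on their ends then marks the product. By (F6), for $\chi(S)\ge0$ the actions are the classical ones, given by finite subgroups of $O(3)$ and $SO(3)$ and by finite quotients of wallpaper groups.

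Let $\calN$ be the smallest class of signed groups closed under the following operations.
\begin{itemize}
\item[(N1)] The fibre product of two members.
\item[(N2)] $H\mapsto H^{[n]}=\{(\pi,(h_1,\dots,h_n))\in H\wr\gS_n:\rho(h_1)=\dots=\rho(h_n)\}$, signed by the common value.
\item[(N3)] Spherical products with one port and factors in $\calN$.
\end{itemize}
The recursion starts with the trivial group and with $\gS_2$ signed by the identity. From now on, all $S$-products have their factors in $\calN$. A \emph{link} is a spherical product with two ports. The seven \emph{sorts} are $\calN$ and the following six classes.
\begin{itemize}
\item[$\calA$:] The links whose ports are points (arity $2$).
\item[$\calT$:] The groups $\{(h_i)\in H_1\times\dots\times H_n:\rho^+(h_i)=\rho^-(h_{i+1})\text{ for }i<n\}$, marked by $(\rho^-(h_1),\rho^+(h_n))$ (arity $4$). Here each $H_i$ is a link whose ports are two invariant arcs, with signs $\rho^-$ and $\rho^+$.
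\item[$\calP$:] The projective-plane products whose only port is a point, and the members of $\calA$ with the marking forgotten (arity $1$).
\item[$\calR$:] The groups $\Gamma(F)$ of the following frames (arity $0$). The vertices form disjoint sets $V_i$, $i\in\ZZ_n$, $n\ge3$, of size one or two. The $i$th slot carries a link whose two ports correspond to $V_i$ and $V_{i+1}$.
\item[$\calO$:] The torus products without ports (arity $0$).
\item[$\calK$:] The Klein bottle products without ports (arity $0$).
\end{itemize}
Finally, $\calS$ consists of the finite direct products of groups $H\wr\gS_n$, where $H$ is a spherical product without ports.

A \emph{template} is a finite group $Q$ with a finite list of entries $(Q_i,\chi_i,R_i,\calC_i)$, where $\calC_i$ is a sort of arity $k_i$ and $\chi_i(Q_i)\le R_i\le\gS_{k_i}$. A product \emph{follows} the template if $H_i\in\calC_i$ and $\rho(H_i)=R_i$ for all $i$.

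\section{Reduction of planar pieces}

A \emph{decorated graph} is a frame with a slot on each vertex and each edge of a graph, all carrying groups from $\calN$. It is \emph{plain} if all markings are injective; it is then just a coloured, partly directed graph. When we form $\Gamma(W)$ for a piece $W$, the slots on its terminals are left outside.

\begin{lemma}\label{lem:planar}
Let $W$ be a connected planar decorated graph. If $W$ has one terminal or is a network, then $\Gamma(W)\in\calN$. If it has no terminal, then $\Gamma(W)$ is a spherical product.
\end{lemma}

\begin{proof}
First suppose that $W$ consists of parallel edges. By (N1) we may assume that they have one colour, with group $H$. If the sign of $H$ is onto, we get $H^{[n]}$. Otherwise there are $n$ and $n'$ edges in the two directions. We get $H^{[n]}\times H^{[n']}$ if $n\ne n'$. If $n=n'$ we get $H^{[n]}\wr\gS_2$, signed by its top group, which is an instance of (N3).

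In general, use induction on the number of edges. If a single terminal $v$ is a cut vertex, apply (N1) and (N2) to the branches at $v$. Otherwise consider the block containing $v$, or, for a network, the block containing a new edge between the terminals. By induction and Lemma~\ref{lem:subst}, everything outside this block can be absorbed into vertex slots. Root the Tutte tree at the node containing the new edge, or at the centre of the subtree of nodes containing $v$. If this centre is a tree edge, insert a bond with two edges there. The virtual edges of the root represent smaller networks, which we replace by slots. If the root is a bond, merge its edges other than the new one. The top group of what remains acts on the sphere. Take the vertices and the middle thirds of the edges as sites, with $v$ or the new edge as the port, and apply~\eqref{eq:frame} and (N3).

Without terminals, argue in the same way from the centre of the block tree and, if it is a block, from the centre of its Tutte tree.
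\end{proof}

\begin{lemma}\label{lem:rigidify}
Let $H$ be an $S$-product with top group $Q$. Let $K_0$ be a $Q$-invariant simple graph drawn in $S$ that has the sites among its vertices and edges. Then $K_0$ is a subgraph of a connected decorated graph $K$ drawn in $S$ with $Q(K)=Q$ and $\Gamma(K)\cong H$.
\end{lemma}

\begin{proof}
Take the second barycentric subdivision of an invariant triangulation that has the drawing of $K_0$ as a subcomplex. Delete the edges outside $K_0$ that end inside an edge of $K_0$. This merges a strip of triangles on each side of each edge of $K_0$, so we obtain an invariant, simple, cellularly embedded graph containing $K_0$. In every face insert a cycle with one vertex for each corner and one for each flag, in their natural order. Join each corner vertex to its corner. Colour all vertices and edges by their $Q$-orbits.

A colour-preserving automorphism permutes the flags compatibly with their adjacencies. It is therefore determined by the image of one flag. That image lies in the same $Q$-orbit, so the automorphism belongs to $Q$. Put the factors of $H$ on the sites, the trivial group on the other vertices, and $\gS_2$ on the other edges.
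\end{proof}

A \emph{model} of a marked group $H$ is a decorated graph $W$ with connected interior and terminals of degree one, such that $\Gamma(W)\cong H$ as marked groups. Suppose that we substitute models for slots of a frame, using a new set of colours for each colour of slot. The copies of the models can then be recognized, so $\Gamma$ is preserved by Lemma~\ref{lem:subst}.

\begin{lemma}\label{lem:plain}
If a decorated graph $X$ embeds in $\Sigma$, then $\Gamma(X)\in\Aut(\Sigma)$.
\end{lemma}

\begin{proof}
We show by induction that each member of $\calN$ has a plain model that is a network. If its sign is trivial, it then also has a planar model with one terminal, obtained by making one terminal an ordinary vertex. For (N1) and (N2), join models in parallel and attach new pendant terminals. For (N3), apply Lemma~\ref{lem:rigidify}, substitute the models of the factors, and attach pendant terminals at the ends of the port. If the port is a point, attach both there, by edges of different colours.

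Substituting these models in $X$ gives a plain graph in $\Sigma$. Subdivide each edge three times, and record its colour and direction in the colours of the new vertices. Then replace the colour of each vertex by three pendant paths of distinct lengths that encode it.
\end{proof}

Lemmas~\ref{lem:planar}--\ref{lem:plain}, applied to components, give the planar case.

\begin{theorem}\label{thm:planar}
The automorphism groups of planar graphs are exactly the groups in $\calS$.\qed
\end{theorem}

For the other sorts we need models that are as easy to embed as possible.

\begin{lemma}\label{lem:models}
The following models exist.
\begin{itemize}
\item[(a)] For $\calT$: a model drawn in a cylinder, with one pair of terminals on each boundary circle.
\item[(b)] For $\calA$: a model with terminals $x,y$ which, after one vertex is split into $a',a''$, can be drawn in a disc with $x,a',y,a''$ on the boundary in this order.
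\item[(c)] For $\calP$: a model embeddable in both the projective plane and the torus. For $\calR$: in both the torus and the Klein bottle. For $\calO$: in the torus. For $\calK$: in both the Klein bottle and the double torus.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:rigidify} and attach pendant terminals at the ends of the ports. The arcs among the sites may first be shrunk as much as we like. This settles $\calO$, and gives every link a model in a cylinder. Circles with at most two marked points can be glued with either orientation, whatever matching of the points is prescribed. This settles $\calT$ and $\calR$.

For $\calA$, the action on the complement of the ports is conjugate to an isometric action on a flat cylinder. So we may take the ports to be the poles. Put in $K_0$ the orbit of a meridian that avoids the other sites, subdivided once at the equator. Cutting along it gives (b). To forget the marking, identify the two terminals and attach a new terminal there. The result is a minor of a graph drawn with one crossing, so it embeds in the projective plane and in the torus.

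For a projective-plane product, put in $K_0$ the orbit of a line through the port that avoids the other sites. Divide the line into three equal edges, starting at the port. Then (F5) applies.

Write the Klein bottle as $(\RR\times\RR/\ZZ)/((s,t)\sim(s+1,-t))$. Its isometries are
\begin{equation}\label{eq:klein}
(s,t)\mapsto(\pm s+\alpha,\ \pm t+\beta),\qquad \alpha\in\RR,\quad\beta\in\{0,1/2\}.
\end{equation}
Call the circles with constant $s$ \emph{fibres}. Put in $K_0$ the orbit of a fibre that avoids the sites, with vertices at the four points $t\in\frac14\ZZ$. Cutting along this fibre gives a plane graph with two distinguished quadrilateral faces. Two orientable handles, each carrying two edges, let us join corresponding vertices of these faces. Contract the four new edges.
\end{proof}

Call a graph \emph{reduced} if it has no planar component, no planar piece with one terminal and at least one edge, and no network with at least two edges whose terminals are joined by a path outside it. Nonplanar $3$-connected graphs are reduced.

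\begin{lemma}\label{lem:reduce}
If a simple graph $X$ embeds in $\Sigma$, then $\Aut(X)\cong H_0\times\Gamma(C)$, where $H_0\in\calS$ and $C$ is a reduced, possibly empty, decorated graph embeddable in $\Sigma$.
\end{lemma}

\begin{proof}
The planar components give $H_0$. In the rest, absorb all planar end-blocks into vertex slots, if there are any. Otherwise suppose that a forbidden network exists. The Tutte tree of this network plus an edge shows that there are parallel edges, or a vertex of degree two, or a forbidden network $W$ for which $W$ plus an edge between its terminals is rigid. Such a $W$ is the real part of a leaf, or a block minus the edge joining its only two cut vertices.

According to the first case that occurs, replace by single edges all classes of parallel edges, or all maximal paths with inner vertices of degree two, or all such networks $W$. Each of these families satisfies the hypothesis of Lemma~\ref{lem:subst}, and the new groups lie in $\calN$ by Lemma~\ref{lem:planar}. Each step gives a proper minor with the same group and no planar component, so the process ends.
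\end{proof}

\section{Chains}

A \emph{chain} is a piece $T$ whose terminal set is the union of two pairs, its \emph{ends}, with the following property. Adding a virtual edge on each end gives a planar $2$-connected graph $T^+$ whose Tutte tree is a path, with the added edges in its first and last nodes. Thus each node has two virtual edges. Their vertex pairs are the \emph{necks}. The nodes containing a given vertex are consecutive, and consecutive nodes form a subchain. By Menger's theorem there are two disjoint paths between the ends, the \emph{rails}; each contains one vertex of every neck.

A \emph{bead} is a rigid node whose two virtual edges lie on no common face. Its real part is connected and meets both rails. The \emph{length} of a chain is its number of beads. Suppose that the first and last nodes are beads. The chain is \emph{deep} if it has $d=7(g+1)$ pairwise disjoint beads. It is a \emph{fan} if it has length at least two and some vertex, the \emph{hub}, lies in every neck. The \emph{joints} of a fan are the vertices other than the hub in its first end and in the necks immediately following its beads.

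\begin{lemma}\label{lem:neck}
Let $T$ be a deep chain in a graph embedded with Euler genus at most $g$. Then some two-sided simple closed curve meets the graph exactly in a neck $\{a,b\}$ disjoint from the ends of $T$. At $a$ and $b$, the edges before the neck lie on one side of the curve and those after it on the other.
\end{lemma}

\begin{proof}
By (F1), one of $g+1$ disjoint subchains inherits a plane embedding. We may take this subchain $T_1$ to run from $B_1$ to $B_7$, for disjoint beads $B_1,\dots,B_7$. Let $\{a,b\}$ be the neck following $B_4$. The graph $T_1^+-\{a,b\}$ has two components, each adjacent to both $a$ and $b$. They stay connected without the two virtual edges, thanks to $B_1$ and $B_7$. So the required curve exists in the plane embedding of $T_1$. It suffices to show that no face of $T_1$ contains both $a$ and a terminal, since the faces used by the curve are then faces of the whole graph.

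Suppose that a face contains $a$ and a vertex $x$ of, say, the first end. Add the edge $xa$ in it. Contract $B_1$ and the rails before $B_2$ to one vertex. Contract $B_3$ and the rails after $B_2$ to another. We obtain, as a planar minor, the bead $B_2$ with its virtual edges subdivided and the two new vertices adjacent. This contradicts Whitney's theorem.
\end{proof}

\begin{lemma}\label{lem:joints}
In an embedding of Euler genus $h$, a face contains at most $2h+5$ joints of a fan.
\end{lemma}

\begin{proof}
Let $z$ be the hub, and suppose that a face contains $2k$ joints. Join them to a new vertex $w$ and add the edge $wz$. The Euler genus is now at most $h+2$. Pair the joints consecutively. The subchain between a pair, with the two edges to $w$, becomes nonplanar when $wz$ is added: otherwise the three neck vertices of one of its beads would lie on a face of its real part, and its virtual edges could be drawn on a common face. These $k$ subgraphs share only $w$ and $z$, so $k\le h+2$ by (F3).
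\end{proof}

A \emph{string} is a planar piece consisting of at least two blocks in a row, whose two terminals are noncut vertices of the first and last blocks.

\begin{lemma}\label{lem:parts}
Let $P$ be a planar piece of a reduced graph $C$, with boundedly many terminals. Let $G$ act on $P$, preserving the set of terminals. Then $P$ has a small $G$-invariant partition into real parts of nodes, chains without beads, fans, deep chains and strings. The ends of the virtual edges of these nodes are terminals, and no element of $G$ exchanges the two ends of one of these chains or strings. If $C$ is $3$-connected, there are no strings.
\end{lemma}

\begin{proof}
In the block forest of $P$, select each terminal that is a cut vertex, and the block containing each other terminal. All leaves are selected, since $C$ is reduced. Select also all tree vertices of degree at least three, and then the middle one or two tree vertices of each remaining path. The selected set is invariant, and its size and degrees are bounded. The blocks of an unselected path form a string that is not reversed, or a single block, which we select too. A string in a $3$-connected graph would be the whole graph except for at most one edge, which is impossible.

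In a selected block, regard the cut vertices of $P$ as terminals too. For each terminal select the central one or two nodes of the subtree of nodes containing it. Every leaf has a terminal in its interior, since $C$ is reduced, and so is selected. Select branching nodes and middle nodes as before. The unselected paths are chains that are not reversed.

Consider one chain from each orbit. If it has $d$ disjoint beads, splitting off the parts before the first bead and after the last leaves a deep chain. Otherwise the necks of a maximal family of disjoint beads provide fewer than $4d$ vertices that meet all beads. Select the first and last node containing each of these vertices. Each remaining path with a bead has a vertex in all its necks. Splitting off its two end parts as above leaves a fan or a single bead.
\end{proof}

The last paragraph also shows that a sufficiently long chain contains a deep chain or a fan of any prescribed length.

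We shall meet sequences of nodes that run through several blocks. A cut vertex between consecutive nodes is then also called a neck. A \emph{ring} is a graph obtained by gluing a cyclic sequence of at least three planar nodes along such necks, of size one or two.

\begin{lemma}\label{lem:chaingroups}
Let $W$ be a simple decorated graph. If $W$ is a deep chain, the automorphisms preserving each end form a group in $\calT$. If $W$ is a ring whose cyclic sequence is invariant, then $\Gamma(W)\in\calR$.
\end{lemma}

\begin{proof}
Each node gives a link. Its ports are the middle thirds of its virtual edges, or its one-vertex necks. An automorphism of $W$ is a family of isomorphisms of nodes that agree on the necks. It remains to assign the slot of each vertex invariantly to one node. In a chain, use the first node containing the vertex. In a ring, first insert an auxiliary node at each neck: a $2$-cycle, or a path of length two whose middle vertex represents a one-vertex neck. Then use the middle one of the nodes containing the vertex.
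\end{proof}

\begin{lemma}\label{lem:fewnodes}
Let $N_1,\dots,N_k$ be the rigid nodes along a path of nodes, and suppose that none has a virtual edge leading off the path. If the part of the graph from $N_1$ to $N_k$, including what hangs off the path, has Euler genus at most $g$, then at most $4g+2$ of the $N_i$ are nonplanar.
\end{lemma}

\begin{proof}
For $1<i<k$, the part from $N_{i-1}$ to $N_{i+1}$ contains a subdivision of $N_i$. The two necks of a rigid node share at most one vertex. Hence, for $i$ in a fixed class modulo $4$, each such part meets the union of the earlier ones in at most one vertex. Apply (F1).
\end{proof}

\section{Automorphism groups of 3-connected graphs}

In this section $Y$ is $3$-connected and nonplanar, with $\eg(Y)\le g$.

\subsection{Comparing embeddings}

An embedding is \emph{$N$-good} if its Euler genus is at most $N$ and, apart from at most $N$ \emph{exceptional} faces, its faces are cycles that meet properly. These other faces are called \emph{regular}.

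\begin{lemma}\label{lem:reembed}
There are an embedding of $Y$ of bounded Euler genus, a bounded set $E$ of faces and a bounded set $Z^*$ of vertices with the following properties. All faces outside $E$ are cycles. If two of them share vertices $x,y$ but no edge $xy$, then both lie in a deep chain, or $\{x,y\}$ meets $Z^*$.

If $Y$ has no chain of length $\ell$, then it has an $N$-good embedding with $N$ bounded in terms of $g$ and $\ell$.
\end{lemma}

\begin{proof}
Start with an embedding $\Pi$ of Euler genus at most $g$. Take a maximal family of disjoint noncontractible short nooses, and consider the extreme members of its homotopy classes. For each vertex $z$ on an extreme member, take a maximal family of noncontractible short nooses that pairwise meet only in $z$, and again consider the extreme members. By (F4) we obtain boundedly many extreme nooses, and boundedly many annuli and discs between them. Each annulus or disc contains a planar piece of $Y$. Let $Z$ be the set of vertices on extreme nooses. Let $E_0$ consist of the faces on extreme nooses and the faces with two corners in $Z$. It is bounded by Lemma~\ref{lem:basic}.

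A noncontractible short noose $\gamma$ that avoids $E_0$ has its faces inside one of the annuli or discs. Indeed, it meets a member of the first family. So it lies inside an annulus unless it passes through one of the vertices $z$. In that case $z$ is its only vertex in $Z$. Then $\gamma-z$ meets a member of the family at $z$ but no extreme member, and so lies in a disc.

Let $P_0$ consist of the edges outside the annuli and discs. Refine the planar pieces to a small partition of the other edges, and apply Lemma~\ref{lem:parts} with the trivial group. Give $P_0$ the embedding inherited from $\Pi$. Embed each node and each $T^+$ in the plane. For a chain without beads, do this with both virtual edges on the outer face, which is possible node by node. Delete the virtual edges and concatenate the rotations of the parts at each terminal. Concatenation affects boundedly many faces, so by Euler's formula the new embedding has bounded Euler genus.

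Call a face of the new embedding \emph{ordinary} if it is a face of $\Pi$ contained in $P_0$, or a face without virtual edges of one of the nodes or graphs $T^+$. All but boundedly many faces are ordinary. For $P_0$ this holds because each annulus or disc occupies at most two intervals of the rotation at a terminal. Let $E$ consist of the faces that are not ordinary, lie in $E_0$, or have two corners at terminals. Let $Z^*$ be the set of hubs of the fans in the partition.

Faces outside $E$ from different parts share at most one vertex. Those in $P_0$ are cycles and meet properly, by the second paragraph and Lemma~\ref{lem:basic}(b). Those in the other parts are cycles by $2$-connectivity, and in a rigid node they meet properly. In a chain without beads, a curve through two such faces and two common vertices encloses a network, which must be a single edge. In a fan the polygons are triangles, so every separation pair of $T^+$ is a neck and contains the hub. This proves the first assertion.

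For the second, first split the fans and deep chains into single beads and chains without beads.
\end{proof}

\begin{lemma}\label{lem:compare}
If $\Pi$ and $\Pi'$ are $N$-good embeddings of $Y$, then all but boundedly many regular faces of $\Pi'$ are faces of $\Pi$.
\end{lemma}

\begin{proof}
Suppose that a large family of regular faces of $\Pi'$ contains no face of $\Pi$. We pass repeatedly to large subfamilies.

\emph{Step 1: the cycles are disjoint, or pairwise meet exactly in one vertex $v$.}
By Ramsey's theorem, we may assume that no three of them have a common vertex, or that every three do. In the first case their intersection graph embeds in the surface, so it has a large independent set. In the second case at least half of them contain one vertex $v$, since two of them share at most two vertices. Each of these shares an edge with at most two others, so we can keep a third of them.

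\emph{Step 2: each cycle has only one bridge.}
A chord of a regular face has exceptional faces on both sides, and is a chord of no other regular face. By Lemma~\ref{lem:basic}(c) there are boundedly many such edges, so we discard the cycles with chords.

List the edges leaving one of our cycles $C$ in their cyclic order in $\Pi'$. Between two consecutive ones there is a \emph{gap}, where a face touches $C$ in one vertex or one edge. Call the gap a \emph{break} if the two edges lie in different bridges. A regular face meets $C$ only in its gap, so the face at a break is exceptional.

Suppose that $C$ has at least two bridges. Then no two vertices $x,y$ meet all breaks. Otherwise the edges leaving each arc of $C-\{x,y\}$ would lie in a single bridge. As every bridge has at least three attachments, $\{x,y\}$ would separate $Y$. By K\H{o}nig's theorem, three breaks have distinct representative vertices. Draw arcs from the centre of $C$ through these vertices to the centres of the faces at the breaks, stopping an arc at $v$ if it reaches $v$.

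Do this for $r$ such cycles. We obtain a bipartite graph drawn in the surface, with $3r$ edges and at most $r+N+1$ vertices. For large $r$, Euler's formula gives two edges that bound a disc. Their union meets $Y$ in two vertices of one cycle $C$. By Lemma~\ref{lem:basic}(a), the disc contains just one edge of $C$. So the two breaks coincide, a contradiction. Hence $r$ is bounded, and we discard these cycles.

\emph{Step 3: a $K_{3,t}$ minor.}
A contractible cycle with one bridge bounds a face. So our cycles are noncontractible in $\Pi$. By (F4), we find $t=2N+3$ parallel ones $C_1,\dots,C_t$ with only regular faces of $\Pi$ between them.

If they are disjoint, there are three disjoint paths from $C_1$ to $C_t$ in the annulus. Otherwise Menger's theorem would give a noncontractible curve through regular faces and at most two vertices. If they share $v$, the same argument gives two disjoint paths from $C_1-v$ to $C_t-v$ in the disc, avoiding $v$. In both cases three disjoint paths, one of which may be just $v$, meet every $C_i$. In $\Pi'$, put a new vertex in each face $C_i$ and join it to $C_i$. The resulting graph has a $K_{3,t}$ minor, contrary to (F2).
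\end{proof}

\subsection{Invariant surfaces}

Let $G\le\Aut(Y)$, and let $M$ be a $G$-invariant set of at most $k$ vertices.

\begin{theorem}\label{thm:nochain}
Suppose that $Y$ has no chain of length $\ell$. If $|G|$ is large in terms of $g,k,\ell$, then one of the following holds.
\begin{itemize}
\item[(i)] $Y-xy$ is planar for an invariant edge $xy$, and $M\subseteq\{x,y\}$.
\item[(ii)] $Y$ arises from a graph embedded $G$-invariantly in the sphere by identifying an invariant pair of vertices to one vertex $z$, and $M\subseteq\{z\}$.
\item[(iii)] $Y$ embeds $G$-invariantly in the projective plane, $G$ fixes a vertex or face centre $z$, and $M\subseteq\{z\}$.
\item[(iv)] $Y$ has a $G$-invariant polyhedral embedding in the torus or the Klein bottle, and $M=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\calF$ be the set of regular faces of a good embedding $\Pi$ from Lemma~\ref{lem:reembed}. By Lemma~\ref{lem:compare}, there is a bounded $c$ with $|\calF\mathbin\triangle\sigma\calF|\le c$ for all $\sigma\in G$. Let $\calF^*$ be the set of cycles that belong to $\sigma\calF$ for more than three quarters of the elements $\sigma$. This set is invariant, and averaging gives $|\calF\mathbin\triangle\calF^*|\le4c$. Any three of its members lie in a common $\sigma\calF$. So its members meet properly, and each edge lies in at most two of them.

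Take a disc for each member of $\calF^*$ and glue the discs along common edges. Cap the boundary circles. We obtain a closed, possibly disconnected surface $\widehat S$ on which $G$ acts.

For a vertex $v$, form a graph $L_v$ on the edges at $v$, joining two of them if they lie in a common member of $\calF^*$. Its nontrivial components correspond to the copies of $v$ in $\widehat S$. Call $v$ \emph{singular} if $L_v$ has $j_v\ge2$ components. Then at least $j_v$ corners at $v$ belong to the boundedly many faces of $\Pi$ outside $\calF^*$. By Lemma~\ref{lem:basic}(c), the sum of $j_v$ over the singular vertices is bounded. In particular, boundedly many edges lie in no member of $\calF^*$.

It follows that the Euler characteristic before capping differs from that of $\Pi$ by a bounded amount. If $\widehat S$ is disconnected, each component contains a copy of a singular vertex. Hence the number of components, their Euler genera and the number of caps are bounded. Mark the centres of the caps, and all copies of singular vertices and of vertices in $M$.

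A subgroup of bounded index in $G$ preserves every component and fixes every singular vertex. It acts faithfully on $\widehat S$, so it induces a large group on some component $S$. By (F6), $S$ is a sphere with at most two marks, a projective plane with at most one, or a torus or Klein bottle with none. The subgraph carried by $S$ meets the rest of $Y$ only in marked vertices. By $3$-connectivity the rest is at most one edge, and $\widehat S=S$.

If there is such an edge, we have (i). If there is none but some vertex is singular, it has two copies and we have (ii). Otherwise $Y$ is embedded in $S$, which is therefore not a sphere. A large finite subgroup of $SO(3)$ is cyclic or dihedral and fixes a point of the projective plane; this gives (iii). On the torus and the Klein bottle there are no caps, which gives (iv).
\end{proof}

\begin{lemma}\label{lem:unique}
In case (iv), if $|G|$ is large, then $Y$ has no other embedding of Euler genus at most two.
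\end{lemma}

\begin{proof}
We first find $15$ disjoint, parallel, two-sided, nonseparating cycles.

On the torus, the translations in $G$ form a subgroup of index at most $12$, say of order $n$. In the quotient map by this subgroup, contract a spanning tree and delete edges until one face remains. Lifting shows that the embedded graph $Y$ has a square grid $\ZZ^2/\Lambda$ with $n$ vertices as a minor. A shortest nonzero vector of $\Lambda$ has length at most $2\sqrt n$. So the closed geodesics parallel to it sweep out a width of at least $\sqrt n/2$. Each open band of width $3$ contains a noncontractible cycle of the grid.

On the Klein bottle, by~\eqref{eq:klein}, the maps $(s,t)\mapsto(s+\alpha,t)$ in $G$ form a cyclic subgroup of index at most $4$, say of order $n$. If $n$ is even, the quotient is an annulus. The image of $Y$ contains an arc joining its two boundary circles, and this arc lifts to $n/2$ disjoint cycles homotopic to a fibre. If $n$ is odd, the action is free and the quotient is a Klein bottle. Reduce the quotient map to one vertex and one face as before. The face is $aba^{-1}b$ or $aabb$, and the fibre is represented by $b$ or $ab$, respectively. Each lift of this walk meets at most two consecutive lifts of the spanning tree. So we obtain $\lfloor n/2\rfloor$ disjoint cycles homotopic to a fibre.

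Now let $\Pi$ be any embedding of Euler genus at most two. Divide the cycles into three groups of five consecutive ones. By (F1), for one group $C_1,\dots,C_5$ the subgraph $W$ between $C_1$ and $C_5$ inherits a plane embedding from $\Pi$. A face of the polyhedral embedding between $C_2$ and $C_4$ has all its neighbouring faces in $W$. So it has a single bridge in $W$, and bounds a face of this plane embedding. All edges at its vertices lie in $W$, so it is a face of $\Pi$.

Thus the two embeddings agree near $C_3$. Cut both along $C_3$, and add a vertex adjacent to each copy of $C_3$. We get two embeddings of the same connected graph, and both are plane, since the Euler genus drops by two. One of them is polyhedral. So the graph is $3$-connected, and the embeddings coincide by Whitney's theorem.
\end{proof}

\subsection{Removing the chains}

\begin{theorem}\label{thm:three}
For arbitrary $Y,G,M$ as above, one of the following holds, with bounds depending on $g$ and $k$.
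\begin{itemize}
\item[(a)] There is a small invariant family of planar pieces such that $G$ induces a group of bounded order on the subgraph formed by the remaining edges.
\item[(b)] One of (ii), (iii), (iv) holds, and $G$ is large enough for Lemma~\ref{lem:unique}.
\item[(c)] $Y$ is a ring with an invariant cyclic sequence, $Y$ is not projective-planar, and $M=\emptyset$.
\item[(d)] $G$ fixes a vertex $z$, the graph $Y-z$ has an invariant polygon whose segments are networks, and $M\subseteq\{z\}$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: deep chains.}
A deep chain $T$ defines, up to sign, a class $u_T\in H^1(Y;\ZZ)$, which counts the net number of passages of a closed walk through $T$. Its values on cycles lie between $-2$ and $2$. It takes the value $1$, because deleting a neck leaves $Y$ connected. By Lemma~\ref{lem:neck}, it vanishes on the faces of every embedding of Euler genus at most $g$, so it comes from the first cohomology of the surface. This has three consequences. There are at most $5^g$ such classes. If there is one, $Y$ is not projective-planar. If $Y$ embeds in the Klein bottle, they are all equal up to sign.

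Fix $u=u_T$, and let $\widetilde Y$ be the corresponding infinite cyclic cover. The lifts of the neck from Lemma~\ref{lem:neck} cut it into finite \emph{periods}, each of Euler genus at most $g$. Decompose $\widetilde Y$ into blocks and nodes. The lifts of the inner beads of $T$ are nodes. There is no end-block, and every leaf of a Tutte tree has a cut vertex in its interior, since otherwise we could project a separation of order at most two to $Y$. Hence the nodes form a two-way infinite sequence, with necks of size one or two. Its quotient is a cyclic sequence that partitions $E(Y)$ and depends only on $\pm u$.

The ends of a lift of $T$ separate it from the rest of $\widetilde Y$. So a rigid node containing an edge of this lift is a minor of $T^+$. Thus all deep chains of class $\pm u$ lie in planar nodes. By Lemma~\ref{lem:fewnodes}, a period has boundedly many nonplanar nodes.

Select the necks of the nonplanar nodes. For each lift of a vertex of $M$, select the two necks delimiting the interval of nodes that contain it. Suppose that nothing is selected. Then $M=\emptyset$ and $Y$ is a ring. A period can be drawn in a cylinder, so $Y$ embeds in the Klein bottle. Hence $\pm u$ is invariant and (c) holds.

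Otherwise, for each neck selected so far, select also the nearest disjoint neck on either side. All nodes in each of the two intervals so created share a vertex, whereas a period contains many disjoint beads. So these two intervals do not overlap in the cyclic sequence. Every run of nodes between consecutive selected necks therefore misses one of them. It is then disjoint from its translates, and projects injectively to $Y$. The runs of planar nodes, taken over all $u$, form a small invariant family $\calU_1$ of planar pieces that covers all deep chains.

\emph{Step 2: fans.}
Call a fan \emph{long} if it has large length and shares no edge with a member of $\calU_1$. Let $Z_0$ be the invariant set of hubs of long fans. We claim that $Z_0\subseteq Z^*$, in the notation of Lemma~\ref{lem:reembed}.

Use the embedding from that lemma, and consider a long fan with hub $z$. By Lemma~\ref{lem:joints} it has a joint $a\notin Z^*$ that lies on no face of $E$ and is far from both ends. Some corner at $a$ lies between an edge before the neck $\{a,z\}$ and an edge after it, neither being $az$. Its face contains $z$, since otherwise it would contain too many joints. A second face contains $a$ and $z$: either a face at the edge $az$, or the face at another such corner. The two faces share no edge $az$ and lie in no deep chain. So $z\in Z^*$.

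For a long fan $T$ with hub $z$, the blocks of $T-z$ are consecutive segments of a polygon of $Y-z$. Call such polygons \emph{relevant}. A polygon defines a linear functional on the cycle space of $Y-z$ over $\FF_2$, which counts passages around it. Different polygons define different functionals, since a bond or rigid node lies between them.

Fix an embedding of $Y$ of Euler genus at most $g$. By Lemma~\ref{lem:joints}, the functional of a relevant polygon vanishes on the faces that avoid $z$. These faces span all null-homologous elements of the cycle space of $Y-z$. Indeed, a set of faces whose boundary avoids $z$ contains all or none of the faces at $z$, and may be replaced by its complement. So their span has codimension at most $g$, and $Y-z$ has at most $2^g$ relevant polygons.

Call a segment $W$ of a relevant polygon, with terminals $a,a'$, \emph{wild} in any of the following cases:
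\begin{itemize}
\item $W$ becomes nonplanar when we add $z$, its edges to $W$, and the edges $za,za'$;
\item $W$ contains a vertex of $M\cup Z_0$;
\item the branch of the Tutte tree representing $W$ contains another relevant polygon.
\end{itemize}
There are boundedly many wild segments. For the first kind, take a third of them, with at least two segments between any two. The interior of each intervening stretch is connected, and has a neighbour of $z$ by $3$-connectivity. Contract these interiors into $z$ and apply (F1).

If a relevant polygon has no wild segment, then $Z_0=\{z\}\supseteq M$, the polygon is the only relevant one, and (d) holds. Otherwise take all maximal runs of segments that are not wild, each with $z$ and its edges to the run. These pieces have three terminals. They are planar, being subgraphs of planar graphs glued in a row along edges $za$. They form a small invariant family $\calU_2$.

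Every sufficiently long chain shares an edge with a member of $\calU=\calU_1\cup\calU_2$. Indeed, if it avoids $\calU_1$, it contains a long fan with more beads than there are wild segments.

\emph{Step 3: the rest.}
If $\calU$ is empty, Theorem~\ref{thm:nochain} gives (a) or (b). Otherwise let $Z$ consist of $M$ and all terminals of members of $\calU$. If $|Z|\le2$, at most one edge is uncovered and (a) holds. If $|Z|\ge3$, let $Y'$ be the simple graph formed by the uncovered edges and a clique on $Z$ and two new vertices. It is nonplanar and has bounded Euler genus. It is $3$-connected, since each vertex outside the clique retains three paths to $Z$ that share only that vertex.

A sufficiently long chain in $Y'$ has a long subchain with no clique edge and no clique vertex in its interior. This would be a chain of $Y$ avoiding $\calU$. So the chains of $Y'$ have bounded length. Apply Theorem~\ref{thm:nochain} to $Y'$, with the clique as the invariant set. None of (i)--(iv) is possible, so $G$ induces a bounded group on $Y'$, and (a) holds.
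\end{proof}

\section{Jordan-like characterization}

\subsection{An invariant partition}

\begin{lemma}\label{lem:global}
Let $C$ be a reduced decorated graph of Euler genus at most $g$, and let $G=Q(C)$. Then $C$ has a small invariant partition into pieces of the following types:
\begin{itemize}
\item[(1)] pieces on which their stabilizer induces a group of bounded order;
\item[(2)] fans and strings whose terminals are fixed by their stabilizer;
\item[(3)] deep chains whose ends are not exchanged by $G$;
\item[(4)] planar $3$-connected pieces with two terminals that admit a rotation of order at least $2g+3$ about them;
\item[(5)] nonplanar blocks that satisfy (b), (c) or (d) of Theorem~\ref{thm:three}, with $M$ their set of cut vertices; the rings in (c) need not be $3$-connected.
\end{itemize}
\end{lemma}

\begin{proof}
All choices are made for one object in each orbit and transported by $G$. There are at most $g$ nonplanar blocks, and every end-block is nonplanar. So each block contains at most $g$ cut vertices. The union of the planar blocks is therefore a planar piece with boundedly many terminals.

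Let $B$ be a nonplanar block. Each leaf of its Tutte tree is nonplanar or has a cut vertex of $C$ in its interior. Counting passages through a nonplanar leaf defines a class in $H^1(B;\FF_2)$. If the classes of $r$ leaves are linearly independent, deleting their edges and interiors leaves $B$ connected. By (F3), we can process them one at a time, lowering the Euler genus each time by deleting the leaf or replacing it by an edge. So $r\le g$, and there are at most $2^g$ classes.

Three or more leaves of one class are in series, and so are adjacent to a common polygon. Let $\calD$ be the set of polygons adjacent to at least three nonplanar leaves. Then $\calD$ is bounded, and all but boundedly many leaves are adjacent to its members.

Call a segment of a polygon in $\calD$ \emph{tame} if it is a real edge or the real part of a leaf, is planar, and contains no cut vertex of $C$. By the previous paragraph and (F1), boundedly many segments are not tame.

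Suppose that all segments of some polygon in $\calD$ are tame. Then $B$ is a component. Each segment is an edge or a rigid node minus an edge. In the latter case its own Tutte tree is a path of planar nodes leading from one terminal to the other. So $B$ is a ring with an invariant cyclic sequence. Since it has two nonplanar leaves, (F3) gives $\eg(B)\ge2$. Thus $B$ has type (5).

Otherwise the maximal runs of tame segments form a small family of planar pieces. Delete their leaves from the Tutte tree. The remaining tree has boundedly many leaves, so its degrees and its number of branching nodes are bounded. By Lemma~\ref{lem:fewnodes} it has boundedly many nonplanar nodes. Removing these and the members of $\calD$ leaves boundedly many subtrees, which give planar pieces with boundedly many terminals. The remaining real edges of members of $\calD$ are pieces of their own.

Apply Theorem~\ref{thm:three} to each nonplanar node $Y$ of this tree, with the group induced by its stabilizer. Let $M$ consist of the ends of its virtual edges and the cut vertices of $C$ in it. In case (a), deleting the virtual edges gives planar pieces and a piece of type (1). In the other cases $|M|\le1$, so $Y=B$ has type (5).

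Finally refine the planar pieces to a partition and apply Lemma~\ref{lem:parts}. Fans and strings have type (2), and deep chains have type (3). A chain without beads has type (1), because an automorphism fixing its terminals is trivial. This follows node by node: in a rigid node the automorphism fixes one virtual edge pointwise, and preserves the unique face containing both virtual edges. Polygons, bonds and edges have type (1), since their terminal sets are bounded and nonempty. By (F6), a rigid node with a large group has at most two terminals and no virtual edge. It has exactly two terminals since $C$ is reduced, so it has type (4).
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case of the sphere is Theorem~\ref{thm:planar}. In general, let $g$ be the larger of $2$ and the Euler genus of $\Sigma$. To every graph $X$ embeddable in $\Sigma$ we assign a template of bounded size that produces $\Aut(X)$. We then show that every group produced by this template lies in $\Aut(\Sigma)$. The templates that arise form the required finite set.

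\heading{The template.}
Write $\Aut(X)\cong H_0\times\Gamma(C)$ as in Lemma~\ref{lem:reduce}, and partition $C$ by Lemma~\ref{lem:global}. Using Lemma~\ref{lem:subst}, replace each piece of types (2)--(5) by one slot. Here the terminals of pieces of type (2), and the ends of pieces of type (3), are labelled invariantly. We obtain a frame $F$ with $\Gamma(F)\cong\Gamma(C)$. Its top group $Q$ has bounded order, because the partition is small and only pieces of type (1) remain. The new slots have the following sorts.
\begin{itemize}
\item Type (2) gives a member of $\calN$ with trivial marking, by Lemma~\ref{lem:planar} applied with all terminals but one coloured.
\item Type (3) gives a member of $\calT$, by Lemma~\ref{lem:chaingroups}.
\item Type (4) gives a member of $\calA$, by Whitney's theorem and~\eqref{eq:frame}.
\item For type (5), every automorphism of the block that fixes its cut vertex, if any, extends to $C$. So it respects the structure given by Theorem~\ref{thm:three}. Rings give $\calR$, and case (iv) gives $\calO$ or $\calK$. Cases (ii), (iii) and (d) give $\calP$, with $z$ as the terminal; if $z$ is a face centre, we add it as a new vertex. In case (d), move the slots of the edges at $z$ to their other ends and replace the networks by edges. The resulting polygon lies on the equator of a sphere, whose poles serve as ports.
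\end{itemize}
Express $\Gamma(F)$ by~\eqref{eq:frame}, and record $(Q_i,\chi_i,\rho(H_i))$ and the sort for each orbit of slots. Boundedly many entries have a sort other than $\calN$. By (N1), equal entries of sort $\calN$ can be merged. As $Q$ is bounded, this leaves a template of bounded size.

\heading{Realization.}
Take any factors that follow this template. Recolour the slots of $F$ by their $Q$-orbits, and put the new factors on them. For a merged entry, put the factor on one of its orbits and $R_i$ on the others. The images of the markings are unchanged, so the top group is still $Q$. Hence the group of the new frame is the prescribed marked wreath product.

For a slot of type (2), substitute a star with edges of distinct colours and the factor at its centre. For types (3)--(5), substitute the models of Lemma~\ref{lem:models}. The underlying graph arises from $C$ by exchanging pieces for models. We show that each single exchange preserves embeddability in $\Sigma$.

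\emph{Type (2).} The interior of a fan or string is connected and adjacent to every terminal. Contract it to obtain the star.

\emph{Type (3).} Apply Lemma~\ref{lem:neck} to the embedding inherited by the component of the chain. The curve can be drawn close to the graph, and hence in $\Sigma$. Both rails cross it. Delete everything in the chain except the rails, and replace a thin annulus around the curve by the cylinder containing the model. The two terminals on each boundary circle can be matched to the rails in either way. Contract the four remaining parts of the rails.

\emph{Type (4).} Let $x,y$ be the terminals of the piece $W$, and let $n\ge2g+3$ be the order of the rotation. Since $W-\{x,y\}$ is connected, its image in the quotient sphere contains a cycle separating the poles. Join this cycle to each pole by a path, and lift. After deletions and contractions, $W$ becomes a cycle of length $n$, the rim, whose vertices are all adjacent to $x$ and $y$.

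In an embedding of this minor in $\Sigma$, the two spokes at some rim vertex $b$ alternate with the two rim edges. Otherwise we could split every rim vertex into a rim part and a spoke part joined by an edge. Contracting the rim would give $K_{3,n}$, contrary to (F2). Draw the model of Lemma~\ref{lem:models}(b) in a thin disc around the path $xby$, attaching $a'$ and $a''$ to the two rim edges. Delete the other spokes and contract the rim to identify $a'$ with $a''$.

\emph{Type (5).} By (F1), it suffices that the model embeds in every surface in which the block does. The middle column below follows from nonplanarity, Theorem~\ref{thm:three}(c) and Lemma~\ref{lem:unique}.
\begin{center}
\begin{tabular}{c|l|l}
sort & the block does not embed in & the model embeds in\\ \hline
$\calP$ & sphere & projective plane, torus\\
$\calR$ & sphere, projective plane & torus, Klein bottle\\
$\calO$ & sphere, projective plane, Klein bottle & torus\\
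$\calK$ & sphere, projective plane, torus & Klein bottle, double torus
\end{tabular}
\end{center}
In each row, every surface absent from the middle column has a connected summand in the right column.

Finally add a disjoint planar graph with group $H_0$, in new colours, and apply Lemma~\ref{lem:plain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jordan}]
Take the kernel of $\Aut(X)\to Q$ in the proof above. It is the direct product of $H_0$ and the kernels of the markings of all slots. For the sorts $\calN$, $\calA$ and $\calT$ these kernels are groups of planar models with coloured terminals, so together with $H_0$ they give the group of one planar graph. The other slots come from the at most $\eg(X)$ nonplanar blocks, and Lemma~\ref{lem:models}(c) applies to them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hurwitz}]
Half of a long chain is cut off by at most four vertices, so a $5$-connected graph has no long chain. The graphs in cases (i)--(iv) of Theorem~\ref{thm:nochain} have Euler genus at most two. This gives the bound.

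For the second assertion, take $n$ pairs of vertices and join consecutive pairs completely. Identify the first and last pairs with four vertices of $K_8$. The graph is $4$-connected, and its Euler genus lies between $4$ and $10$. The two vertices of each inner pair can be swapped independently, giving at least $2^{n-2}$ automorphisms.
\end{proof}

\begin{thebibliography}{99}
\bibitem{babai75} L.~Babai. Automorphism groups of planar graphs II. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, 1975, 29--84.
\bibitem{babai91} L.~Babai. Vertex-transitive graphs and vertex-transitive maps. \emph{J. Graph Theory} 15 (1991), 587--627.
\bibitem{bhky} J.~Battle, F.~Harary, Y.~Kodama, J.~W.~T.~Youngs. Additivity of the genus of a graph. \emph{Bull. Amer. Math. Soc.} 68 (1962), 565--568.
\bibitem{bl} G.~M.~Bergman, H.~W.~Lenstra. Subgroups close to normal subgroups. \emph{J. Algebra} 127 (1989), 80--97.
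\bibitem{bpp} L.~Brailovsky, D.~V.~Pasechnik, C.~E.~Praeger. Subsets close to invariant subsets for group actions. \emph{Proc. Amer. Math. Soc.} 123 (1995), 2283--2295.
\bibitem{dss} C.~Droms, B.~Servatius, H.~Servatius. The structure of locally finite two-connected graphs. \emph{Electron. J. Combin.} 2 (1995), R17.
\bibitem{fhrr} J.~R.~Fiedler, J.~P.~Huneke, R.~B.~Richter, N.~Robertson. Computing the orientable genus of projective graphs. \emph{J. Graph Theory} 20 (1995), 297--308.
\bibitem{fm} G.~Fijav\v{z}, B.~Mohar. Rigidity and separation indices of graphs in surfaces. \emph{Graphs Combin.} 26 (2010), 491--498.
\bibitem{frucht} R.~Frucht. Herstellung von Graphen mit vorgegebener abstrakter Gruppe. \emph{Compositio Math.} 6 (1939), 239--250.
\bibitem{gsw} M.~Grohe, P.~Schweitzer, D.~Wiebking. Automorphism groups of graphs of bounded Hadwiger number. \emph{Adv. Comb.} 2025:9.
\bibitem{jordan} C.~Jordan. Sur les assemblages de lignes. \emph{J. Reine Angew. Math.} 70 (1869), 185--190.
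\bibitem{kawarabayashi} K.~Kawarabayashi. Graph isomorphism for bounded genus graphs in linear time. arXiv:1511.02460.
\bibitem{knz} P.~Klav\'{\i}k, R.~Nedela, P.~Zeman. Jordan-like characterization of automorphism groups of planar graphs. arXiv:1506.06488.
\bibitem{mr} B.~Mohar, N.~Robertson. Flexibility of polyhedral embeddings of graphs in surfaces. \emph{J. Combin. Theory Ser. B} 83 (2001), 38--57.
\bibitem{ms} B.~Mohar, P.~\v{S}koda. Cascades and obstructions of low connectivity for embedding graphs into the Klein bottle. arXiv:1406.1341.
\bibitem{mt} B.~Mohar, C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{richter} R.~B.~Richter. On the Euler genus of a 2-connected graph. \emph{J. Combin. Theory Ser. B} 43 (1987), 60--69.
\bibitem{scott} P.~Scott. The geometries of 3-manifolds. \emph{Bull. London Math. Soc.} 15 (1983), 401--487.
\bibitem{sb} S.~Stahl, L.~W.~Beineke. Blocks and the nonorientable genus of graphs. \emph{J. Graph Theory} 1 (1977), 75--78.
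\bibitem{thomassen} C.~Thomassen. Tilings of the torus and the Klein bottle and vertex-transitive graphs on a fixed surface. \emph{Trans. Amer. Math. Soc.} 323 (1991), 605--635.
\bibitem{tutte} W.~T.~Tutte. \emph{Connectivity in Graphs}. University of Toronto Press, 1966.
\end{thebibliography}

\appendix

\section{Markings are needed for planar graphs}\label{app}

The groups described in~\cite[Theorems 7.2 and 7.5]{knz} arise from the trivial group by direct products and inhomogeneous wreath products. The top groups are spherical, or symmetric in their natural action. The same holds after the extension to disconnected graphs.

Let $L$ be a nonabelian minimal normal subgroup of such a group. We claim that the permutation group induced on the simple factors of $L$ is an iterated wreath product of natural symmetric groups and transitive quotients of spherical groups. In a direct product, $L$ lies in one factor. In a wreath product with top group $Q$, either $L$ embeds as a minimal normal subgroup of $Q$, and so is simple, or it lies in the base. In the latter case it is the product, over one orbit $\Omega_i$, of copies of a minimal normal subgroup of one factor. The induced group is then $P\wr Q^{\Omega_i}$, where $P$ is induced by that factor. The claim follows by induction.

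Now subdivide every edge of $K_{2,5}$ once, and attach five leaves to each new vertex. This graph is planar, and its group is $\gS_5^{10}\rtimes(\gS_5\times\gC_2)$. On the ten factors of its minimal normal subgroup $\gA_5^{10}$ it induces $\gS_5\times\gC_2$, which is nonsolvable of order $240$. This is not $\gS_{10}$, and nonsolvable spherical groups have order at most $120$. A wreath product of transitive groups of degrees $2$ and $5$, in either order, has order divisible by $32$ or by $25$. So the group of this graph is not among those described in~\cite{knz}. In our notation it is $(\gS_5\wr\gS_2)^{[5]}$, where $\gS_5\wr\gS_2$ is signed by its top group.

\end{document}
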